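\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathscr{C}}
\usepackage{mathrsfs}
\newcommand{\dTVC}{\textsc{$\Delta$-TVC}}
\newcommand{\PTVC}{\textsc{Periodic TVC}}
\newcommand{\CSP}{\textsc{Max-2-CSP}}

\title{Approximation Schemes in Small-Degree Graphs:\\ A Dichotomy for Periodic Temporal Vertex Cover\\ and Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal graph is a network whose links change over time. \textsc{Sliding-Window Temporal Vertex Cover} (\dTVC) asks to monitor every link in every window of $\Delta$ time slots. Hamm, Klobas, Mertzios and Spirakis showed that it is NP-hard even when the underlying graph is a path, and gave a polynomial-time approximation scheme (PTAS) for paths and cycles. This raises the question of which sparse topologies admit approximation schemes.

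We answer the question for the periodic version of the problem, in which each vertex wakes up once every $\Delta$ slots. This version is equivalent to \CSP\ on the same graph. Assuming the Exponential Time Hypothesis, both problems have a PTAS on a recursively enumerable, subgraph-closed class of bounded degree if and only if the class is hyperfinite. This proves the bounded-degree case of a conjecture of Romero, Wrochna and \v{Z}ivn\'y. We also rule out a PTAS on every such class of unbounded expansion, with no restriction on the degree. For \dTVC\ itself we prove the algorithmic direction.
\end{abstract}

\section{Introduction}

In sensor, social and transport networks the participants stay, while the links between them come and go. A standard way to record this, going back to Kempe, Kleinberg and Kumar~\cite{KKK}, is to attach to each edge the times at which it is present.

\begin{definition}[Temporal Graph]
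A \emph{temporal graph} $(G,\lambda)$ consists of an \emph{underlying graph} $G=(V,E)$ and a finite set $\lambda(e)\subseteq\mathbb N$ for each edge $e$. The edge $e$ is \emph{active} at the time slots in $\lambda(e)$.
\end{definition}

Akrida et al.~\cite{AMSZ} introduced \dTVC\ as a model of monitoring such a network. One switches on vertices at individual time slots, as rarely as possible, so that each edge is observed in every window of $\Delta$ slots in which it is active. They showed that the problem has no PTAS on underlying graphs of maximum degree~3 unless P${}={}$NP. Hamm et al.~\cite{HKMS} showed that it is NP-hard even on paths and cycles, and gave a PTAS for these two topologies. Restrictions on the snapshots, rather than on the underlying graph, are studied in~\cite{AMSZ,HKMS,HA}.

Since paths are already hard, a sparse topology cannot be expected to give exact algorithms. It can give approximation schemes, and one would like to know precisely when. We study this question for \dTVC\ and for its duty-cycled version, which we call \PTVC. There every vertex picks a phase and is switched on once every $\Delta$ slots, and the aim is to monitor as many edges as possible. On any given graph, \PTVC\ turns out to be equivalent to \CSP, the problem of satisfying as many binary constraints as possible over an arbitrary alphabet (Lemma~\ref{lem:equiv}).

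For \CSP\ the question has a long history. Exact solvability on a class of graphs is characterized by bounded treewidth, under standard assumptions, by the theorem of Grohe, Schwentick and Segoufin~\cite{GSS}. Marx~\cite{Marx} made this characterization nearly tight in the running time. For approximation, Romero, Wrochna and \v{Z}ivn\'y~\cite{RWZ} extended Baker's method~\cite{Baker} to all classes that are fractionally treewidth-fragile in the sense of Dvo\v{r}\'ak~\cite{Dv}. They conjectured that no other class admits a PTAS. They also showed that a subgraph-closed class of bounded degree is fractionally treewidth-fragile exactly when it is \emph{hyperfinite} (see also Elek~\cite{Elek}). This means that deleting an arbitrarily small fraction of the edges breaks its graphs into pieces of bounded size.

The difficulty is that a lower bound must work on graphs that the reduction does not choose. Known gap constructions produce complete graphs~\cite{DM18} or specially designed sparse ones~\cite{DM11,BMVY,BKM}. Marx's embedding works in any graph of large treewidth, but it sends information along long paths. A solution can cut each such path at a single edge, and the constant gap is lost. To our knowledge, the conjecture was open even for an arbitrary class of cubic graphs of unbounded girth.

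\medskip
\noindent\textbf{Our Contribution.}
Our main result is a complete dichotomy for small-degree graphs under the Exponential Time Hypothesis (ETH). As in the classifications of exact solvability, we assume that the class is recursively enumerable.

\begin{theorem}\label{thm:main}
Assume ETH. For a recursively enumerable, subgraph-closed class $\cC$ of bounded maximum degree, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cC$ is hyperfinite;
\item[(ii)] \PTVC\ has a PTAS on underlying graphs from $\cC$;
\item[(iii)] \CSP\ has a PTAS on constraint graphs from $\cC$.
\end{enumerate}
\end{theorem}

The new part is the hardness (Section~\ref{sec:hard}). We embed a gap instance, with only a constant loss in the gap, into \emph{any} bounded-degree graph whose small vertex sets expand. No assumption is made on its large sets, diameter or mixing time. In Section~\ref{sec:dense} the same method shows that a subgraph-closed class of unbounded expansion has no PTAS. The conjecture of~\cite{RWZ} thus remains open only for classes of bounded expansion and unbounded degree.

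In Section~\ref{sec:alg} we give the matching algorithms, which use known ideas. They include a PTAS for \dTVC\ on every hyperfinite subgraph-closed class of bounded degree, such as planar graphs of bounded degree. This extends the scheme of~\cite{HKMS}. We do not prove the converse for the non-periodic problem \dTVC.

\section{Preliminaries}

The \emph{lifetime} $T$ is the last slot at which an edge is active. The input lists all $T$ snapshots and an integer $\Delta\le T$. A \emph{window} is a set of $\Delta$ consecutive slots of $[T]=\{1,\dots,T\}$. A set of vertex appearances $(v,t)$ \emph{guards} an edge $e$ if, for every window $W$ that meets $\lambda(e)$, it contains some $(v,t)$ with $v\in e$ and $t\in W\cap\lambda(e)$.

\dTVC\ asks for a smallest set of appearances that guards all edges. \PTVC\ asks for phases $\varphi\colon V\to\mathbb Z_\Delta$ such that $\{(v,t):t\equiv\varphi(v)\bmod\Delta\}$ guards as many edges as possible. An instance of \CSP\ on $G$ has a nonempty label set $\Sigma_v$ for each vertex and an explicitly listed relation for each edge. The task is to label the vertices so that as many edges as possible are satisfied.

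\begin{lemma}\label{lem:equiv}
\PTVC\ and \CSP\ reduce to each other in polynomial time. The reductions preserve the graph and the optimum, and solutions translate back without loss.
\end{lemma}

\begin{proof}
\PTVC\ is a special case of \CSP, with phases as labels. For the converse, make the sets $\Sigma_v$ disjoint, add three dummy symbols, and identify the set of all symbols with $\mathbb Z_\Delta$. A pair of distinct phases is \emph{allowed} for $uv$ if it consists of a label of $u$ and a label of $v$ that satisfy $uv$.

Give each pair of distinct phases its own block of $\Delta$ consecutive slots, and put $\Delta$ further slots after each block. An edge $e$ is active at all slots, with one type of exception. For each pair $\{a,b\}$ not allowed for $e$, it is inactive at the two slots of that pair's block that are congruent to $a$ and $b$.

A window meets at most one block and has one slot of each phase. In particular it contains an active slot of every edge. Hence $uv$ is unguarded exactly when $\{\varphi(u),\varphi(v)\}$ is contained in a pair that is not allowed. No pair with a dummy symbol is allowed. So $uv$ is guarded exactly when $\{\varphi(u),\varphi(v)\}$ is an allowed pair.

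Thus a labelling guards the edges that it satisfies. Conversely, suppose that a guarded edge $uv$ has $\varphi(u)\in\Sigma_v$ and $\varphi(v)\in\Sigma_u$. Then no other edge at $u$ or $v$ is guarded, and we can exchange the two phases without loss. After all such exchanges, every guarded edge is satisfied. Vertices with $\varphi(v)\notin\Sigma_v$ receive arbitrary labels.
\end{proof}

A class is \emph{hyperfinite} if for each $\varepsilon>0$ there is a $K$ such that every $n$-vertex member can be split into components of at most $K$ vertices by deleting at most $\varepsilon n$ edges. A nonempty graph is \emph{$(\alpha,K)$-expanding} if every set $X$ of at most $K$ vertices is left by at least $\alpha|X|$ edges. Such a graph has more than $K$ vertices.

\begin{lemma}\label{lem:peel}
A subgraph-closed class is hyperfinite if and only if for every $\alpha>0$ there is a $K$ such that no member is $(\alpha,K)$-expanding.
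\end{lemma}

\begin{proof}
Splitting an $(\alpha,K)$-expanding graph into pieces of size at most $K$ takes at least $\alpha n/2$ deletions. Conversely, suppose that no member is $(\alpha,K)$-expanding. Repeatedly cut off a set $X$ of at most $K$ vertices that has fewer than $\alpha|X|$ edges to the rest. This deletes at most $\alpha n$ edges.
\end{proof}

Our source of hardness is the following theorem, which sharpens the parameterized inapproximability theorem of Guruswami et al.~\cite{GLRSW}.

\begin{theorem}[Bafna, Karthik and Minzer~\cite{BKM}]
Assume ETH. For every $\varepsilon>0$ there is a $C$ such that the following task cannot be solved in time $f(k)N^{k/\log^C k}$ for any computable $f$. Given a 2-CSP with $k$ variables, $O(k)$ constraints and $N$ labels, decide whether it is satisfiable or every labelling satisfies at most an $\varepsilon$ fraction of the constraints.
\end{theorem}

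Take $\varepsilon=1/2$ and replace each variable by an expander of equality constraints, as in~\cite{PY}. This gives the only form that we use.

\begin{corollary}\label{cor:source}
Assume ETH. There are constants $\gamma>0$ and $h$ for which the following task cannot be solved in time $f(k)N^{O(k^{60/61})}$ with $f$ computable. Given a 2-CSP with $N$ labels on a $k$-vertex graph whose degrees lie between $1$ and $h$, decide whether it is satisfiable or every labelling violates more than a $\gamma$ fraction of the edges.
\end{corollary}

We need two concentration inequalities. \emph{McDiarmid's inequality} concerns a function of $m$ independent variables, each of which can change it by at most $b$. The function exceeds its mean by $\tau$ with probability at most $\exp(-2\tau^2/(mb^2))$. \emph{Azuma's inequality} says that a martingale with $m$ increments of absolute value at most $b$ rises by $\tau$ with probability at most $\exp(-\tau^2/(2mb^2))$.

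\section{Classes of Bounded Degree}

\subsection{Hardness on Non-Hyperfinite Classes}\label{sec:hard}

Fix $\gamma$ and $h$ from Corollary~\ref{cor:source}. Throughout, $H$ is a graph on $[k]$ with degrees between $1$ and $h$, so it has between $k/2$ and $hk/2$ edges. We call its vertices \emph{variables}, and we set
\[
q=\lfloor k^{1/61}\rfloor .
\]
Asymptotic notation refers to $k\to\infty$. It is uniform in $H$, in the host graph $G$ and in the set $F$ of deleted edges.

\subsubsection{High-Level Description}

As in Marx's reduction~\cite{Marx}, each variable $i$ is stored on a vertex set $B_i$ of $G$, and no vertex stores more than $k/q$ variables. Adjacent vertices check that they agree. A labelling that violates a small set $F$ of edges can still give $i$ different values on different components of $G[B_i]-F$. So we must find one component for each variable such that most constraints are seen by some vertex.

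We do not route along long paths. Instead, $B_i$ is a union of many small \emph{spiders}, which are bundles of short random walks from a common vertex. Sparse unions of random walks are known to form large clusters in other settings~\cite{RR}. Here, expansion of small sets ensures that a new spider almost always meets earlier ones, even after $F$ is deleted. Hence new clusters are rarely born.

In a finite graph, clusters cannot merge more often than they are born. So a new spider almost always meets \emph{exactly one} cluster. This count is in the spirit of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}. A single test spider then selects one cluster for almost every variable at once.

\subsubsection*{Robust Embeddings}

\begin{definition}
Sets $B_1,\dots,B_k\subseteq V(G)$ \emph{survive} $F\subseteq E(G)$ if there are sets $C_i\subseteq B_i$ such that
\begin{itemize}
\item each $C_i$ is empty or induces a connected subgraph of $G-F$;
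\item no $C_i$ contains an isolated vertex of $G-F$;
\item $C_i\cap C_j\ne\emptyset$ for at least a $1-\gamma$ fraction of the edges $ij$ of $H$.
\end{itemize}
The sets $B_i$ form a \emph{$\delta$-robust embedding} of $H$ if they survive every $F$ with $|F|\le\delta|E(G)|$, and every vertex lies in at most $k/q$ of them.
\end{definition}

\begin{lemma}\label{lem:reduction}
Assume ETH. Let $\cC$ be recursively enumerable and $\delta>0$. Suppose that, for all large $k$, every $H$ has a $\delta$-robust embedding in some $G\in\cC$. Then no polynomial-time algorithm satisfies a $1-\delta$ fraction of the edges of every satisfiable \CSP\ instance on $\cC$.
\end{lemma}

\begin{proof}
Let $\Psi$ be an instance from Corollary~\ref{cor:source}, with graph $H$. Small $k$ is handled by brute force. Otherwise we find $G$ and the embedding by enumeration, in time bounded by a computable function of $k$.

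We define an instance on $G$. A label of $v$ is an assignment to the variables $\{i:v\in B_i\}$ that satisfies all constraints of $\Psi$ among them. If some vertex has no label, then $\Psi$ is unsatisfiable. An edge $uv$ is satisfied if the two labels agree on their common variables. Each vertex has at most $N^{k/q}$ labels. If $\Psi$ is satisfiable, then so is the new instance.

Suppose that a labelling violates only a set $F$ of at most $\delta|E(G)|$ edges, and take the sets $C_i$ for this $F$. All vertices of $C_i$ give the same value to $i$. Assign this value to $i$, or any value if $C_i$ is empty. If $v\in C_i\cap C_j$, then the label of $v$ shows that the constraint $ij$ holds. So we violate at most a $\gamma$ fraction of $\Psi$.

Running the assumed algorithm up to its time bound would therefore solve the task of Corollary~\ref{cor:source} in time $f(k)N^{O(k/q)}$.
\end{proof}

It suffices to bound the number of variables per vertex in expectation.

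\begin{lemma}\label{lem:trim}
Let $\delta>0$ be fixed, and let $B_1,\dots,B_k$ be random sets with $\Pr[v\in B_i]=o(1/q)$ for all $v$ and $i$. Suppose that, with probability $1-o(1)$, they survive every $F$ with $|F|\le\delta|E(G)|$. Then, for large $k$, there is a $(\delta/2)$-robust embedding of $H$ in $G$.
\end{lemma}

\begin{proof}
Call a vertex overloaded if it lies in more than $k/q$ sets. By Markov's inequality, each vertex is overloaded with probability $o(1)$. So, with probability $1-o(1)$, the set $F_0$ of edges at overloaded vertices has size at most $\delta|E(G)|/2$. Remove the overloaded vertices from all $B_i$. Given $F$ with $|F|\le\delta|E(G)|/2$, use the sets $C_i$ for $F\cup F_0$. They avoid the overloaded vertices, which are isolated in $G-(F\cup F_0)$.
\end{proof}

\subsubsection*{Births and Merges}

The next lemma involves no host graph. Let $\mu$ be a distribution on subsets $S$ of a finite set, and let $Z_1,\dots,Z_k$ be fixed subsets. Let $0<\rho\le1$, and let $t_0,s$ be positive integers with
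\begin{equation}\label{eq:early}
t_0\le 8\rho s/q .
\end{equation}
Each variable $i$ receives a sequence of $s$ random sets, its \emph{traces}, and all $ks$ traces are independent. With probability $\rho$ a trace of $i$ is $S\cap Z_i$, where $S$ is drawn from $\mu$. Otherwise it is empty.

A \emph{cluster of $i$ at time $t$} is a connected component of the hypergraph formed by the nonempty sets among its first $t$ traces. The first $t_0$ traces are \emph{early}, and $Y_i$ denotes their union. Put
\[
f_{ij}=\Pr_{S\sim\mu}[S\cap Y_i\cap Y_j=\emptyset],
\qquad
\Phi=\frac1{|E(H)|}\sum_{ij\in E(H)}f_{ij}.
\]
These are random variables that depend on the early traces.

\begin{lemma}\label{lem:merge}
Let $q\ge16$. With probability at least $1-\exp(-k\rho^2s/(8q^2))$ there are sets $D_1,\dots,D_k$ such that
\begin{itemize}
\item each $D_i$ is empty or a cluster of $i$ at some time;
\item $D_i\cap D_j=\emptyset$ for only an $O(\Phi+1/q)$ fraction of the edges $ij$ of $H$.
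\end{itemize}
The implied constant depends only on $h$.
\end{lemma}

\begin{proof}
Let $f_i=\Pr_{S\sim\mu}[S\cap Y_i=\emptyset]$. Then $f_i\le f_{ij}$ for every neighbour $j$ of $i$, so $\frac1k\sum_i f_i\le h\Phi$. Let $g_i(t)$ be the probability that $S\sim\mu$ meets at least two clusters of $i$ at time $t$.

Reveal all early traces, and then the remaining ones, one at a time and in order for each variable. A trace of $i$ is a \emph{birth} if it is nonempty and meets no current cluster of $i$. It is a \emph{merge} if it meets at least two. A birth raises the number of clusters by one, a merge lowers it by at least one, and other traces leave it unchanged. At time $t_0$ each variable has at most $t_0$ clusters. Hence, among the traces that are not early,
\begin{equation}\label{eq:count}
\#\text{merges}-\#\text{births}\le kt_0 .
\end{equation}

All clusters of $i$ lie in $Z_i$. So, given the past and for $t\ge t_0$, trace $t+1$ of $i$ is a merge with probability $\rho g_i(t)$, and a birth with probability at most $\rho f_i$. Apply Azuma's inequality to the difference between the sum of the conditional expectations and the left side of~\eqref{eq:count}. There are at most $ks$ increments, each of absolute value at most~2. With the stated probability we obtain
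\[
\rho\sum_{i=1}^k\sum_{t=t_0}^{s-1}\bigl(g_i(t)-f_i\bigr)\le kt_0+\frac{k\rho s}{q}.
\]
Choose $t_i\in\{t_0,\dots,s-1\}$ to minimize $g_i(t_i)$. By~\eqref{eq:early} we have $s-t_0\ge s/2$, and
\[
\frac1k\sum_i g_i(t_i)\le h\Phi+\frac{18}{q}.
\]

Now draw a single set $S$ from $\mu$. Call an edge $ij$ of $H$ \emph{bad} if $S\cap Y_i\cap Y_j=\emptyset$, or if $S$ meets two clusters of $i$ at time $t_i$, or two clusters of $j$ at time $t_j$. The expected fraction of bad edges is at most
\[
\Phi+\frac{2h}{k}\sum_i g_i(t_i)=O(\Phi+1/q).
\]
Fix an $S$ that attains this bound. If $S$ meets exactly one cluster of $i$ at time $t_i$, let $D_i$ be that cluster. Otherwise let $D_i=\emptyset$. If $ij$ is not bad, then any point of $S\cap Y_i\cap Y_j$ lies in $D_i\cap D_j$.
\end{proof}

\subsubsection*{Walks in the Host Graph}

Fix $d\ge3$ and $0<\alpha\le1$, and set
\[
c=\frac{\alpha^2}{4d^2},\qquad \delta=\frac c{100},\qquad R=\Bigl\lceil\frac{30\ln q}{c}\Bigr\rceil,\qquad K=d^{R+1}.
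\]
Let $G=(V,E)$ be an $(\alpha,K)$-expanding graph with $n$ vertices and maximum degree at most $d$. Note that $n>K\ge q^{30}$.

We use the lazy random walk that follows each incident edge with probability $1/(2d)$ and otherwise stays in place. Its matrix is $P=I-L/(2d)$, where $L$ is the Laplacian. It is symmetric, so the uniform distribution is stationary.

For $F\subseteq E$, let $P_F$ be $P$ with the entries of the edges in $F$ set to zero, and let $M=P_F^R$. Thus $M(x,y)$ is the probability that an $R$-step walk from $x$ avoids $F$ and ends at $y$. The matrix $M$ is symmetric and its row sums are at most~1. We write $M(x,A)=\sum_{y\in A}M(x,y)$.

\begin{lemma}\label{lem:spread}
For all $x,y\in V$ we have $M(x,y)\le P^R(x,y)\le q^{-30}$.
\end{lemma}

\begin{proof}
The first inequality is immediate. Let $A$ be the ball of radius $R$ around $x$, so $|A|\le K$. We use the standard proof of Cheeger's inequality. If $f$ is supported on $A$, then every level set $\{f^2>\tau\}$ with $\tau\ge0$ has at most $K$ vertices. Integrating the expansion condition over $\tau$ and applying Cauchy--Schwarz gives
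\[
\alpha\|f\|^2\le\sum_{uv\in E}|f(u)^2-f(v)^2|\le(f^{\top}Lf)^{1/2}\,(2d\|f\|^2)^{1/2}.
\]
Hence $f^{\top}Pf\le(1-c)\|f\|^2$. The matrix $P$ is diagonally dominant, so it is positive semidefinite. Its restriction to $A$ therefore has norm at most $1-c$. An $R$-step walk from $x$ stays in $A$, so $P^R(x,y)\le(1-c)^R\le q^{-30}$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $k$ be large and $|F|\le\delta|E|$. There is a set $X\subseteq V$ with $|X|\ge n/(2q)$ such that $M(x,X)\ge1/(4q)$ for every $x\in X$. No vertex of $X$ is isolated in $G-F$.
\end{lemma}

\begin{proof}
The matrix $P_F$ is also positive semidefinite, and its entries sum to $n-|F|/d\ge(1-\delta)n$. By Jensen's inequality in an eigenbasis of $P_F$, the entries of $M$ sum to at least
\[
(1-\delta)^Rn\ge e^{-2\delta R}n\ge n/q .
\]
Start with $X=V$, and repeatedly remove a vertex $x$ with $M(x,X)<1/(4q)$. Each removal lowers $\sum_{x,y\in X}M(x,y)$ by less than $1/(2q)$. So the final sum is at least $n/(2q)$, which gives $|X|\ge n/(2q)$. Finally, an isolated vertex $x$ of $G-F$ has $M(x,X)\le M(x,x)\le q^{-30}$, so it is not in $X$.
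\end{proof}

We call $X$ the \emph{core} of $F$.

\subsubsection*{Creating the Embedding}

Set
\[
Q=q^{14},\qquad s=\lceil n/q^{16}\rceil,\qquad t_0=\lceil n/q^{18}\rceil .
\]
A \emph{spider} consists of a uniformly random vertex, its \emph{hub}, and $Q$ independent $R$-step walks from the hub. Each variable $i$ receives $s$ independent spiders, and $B_i$ is the set of all vertices that they visit. By stationarity,
\begin{equation}\label{eq:load}
\Pr[v\in B_i]\le\frac{sQ(R+1)}n\le\frac{2(R+1)}{q^2}=o(1/q).
\end{equation}

The construction does not depend on $F$. For the analysis, fix $F$ with $|F|\le\delta|E|$, and let $X$ be its core. If the hub of a spider lies in $X$, its \emph{trace} is the set of endpoints in $X$ of those of its walks that avoid $F$. Otherwise its trace is empty.

This is the setting of Lemma~\ref{lem:merge}. Here $Z_i=V$ and $\rho=|X|/n\ge1/(2q)$, and $\mu$ is the law of the trace given that the hub lies in $X$. Condition~\eqref{eq:early} holds because $t_0/(\rho s)\le4/q$.

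\begin{lemma}\label{lem:phi}
For the fixed set $F$, we have $\Phi=o(1)$ with probability at least $1-\exp(-qn/(32h^2))$.
\end{lemma}

\begin{proof}
We bound the expectation of $\Phi$ in three steps and then prove concentration.

First, $|S|\ge q^{12}$ with probability $1-o(1)$ for $S\sim\mu$. Indeed, given the hub, the number of walks that avoid $F$ and end in $X$ is binomial with mean at least $Q/(4q)=q^{13}/4$. By Lemma~\ref{lem:spread}, all endpoints are distinct except with probability $Q^2q^{-30}=q^{-2}$.

Second, let $A\subseteq X$ be a fixed set of size $q^6$. Lemma~\ref{lem:spread} gives $Q\,M(x,A)\le1$ for all $x$. Hence the trace of one spider meets $A$ with probability
\[
\frac1n\sum_{x\in X}\Bigl(1-\bigl(1-M(x,A)\bigr)^Q\Bigr)
\ge\frac Q{2n}\sum_{x\in X}M(x,A)
=\frac Q{2n}\sum_{y\in A}M(y,X)
\ge\frac{q^{19}}{8n}.
\]
As there are $t_0$ early spiders, it follows that
\begin{equation}\label{eq:hit}
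\Pr[A\cap Y_i=\emptyset]\le e^{-q/8}.
\end{equation}

Third, fix an edge $ij$ of $H$ and a set $S\subseteq X$ with $|S|\ge q^{12}$. Choose $q^6$ disjoint subsets of $S$, each of size $q^6$. By~\eqref{eq:hit}, the set $Y_i$ meets all of them except with probability $q^6e^{-q/8}$. In that case $|S\cap Y_i|\ge q^6$. Since $Y_j$ is independent of $Y_i$, another application of~\eqref{eq:hit} shows that $Y_j$ meets $S\cap Y_i$ except with probability $e^{-q/8}$. Therefore $\mathbb E f_{ij}=o(1)$, and so $\mathbb E\Phi=o(1)$.

For concentration, observe that every vertex $y$ satisfies
\[
\Pr_{S\sim\mu}[y\in S]\le\frac Q{|X|}\sum_{x\in X}M(x,y)\le\frac{2qQ}n .
\]
Replacing one early spider of $i$ changes $Y_i$ in at most $2Q$ vertices. It thus changes each $f_{ij}$ by at most $4q^{29}/n$, and $\Phi$ by at most $8hq^{29}/(kn)$. There are at most $kn$ early spiders. By McDiarmid's inequality and $k\ge q^{61}$,
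\[
\Pr[\Phi\ge\mathbb E\Phi+1/q]\le\exp\Bigl(-\frac{kn}{32h^2q^{60}}\Bigr)\le\exp\Bigl(-\frac{qn}{32h^2}\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:embed}
For all large $k$, every $H$ has a $(\delta/2)$-robust embedding in $G$.
\end{lemma}

\begin{proof}
For a fixed $F$, the conclusion of Lemma~\ref{lem:merge} fails with probability at most $\exp(-kn/(32q^{20}))$. There are at most $2^{dn}$ sets $F$. So, with probability $1-o(1)$, the conclusions of Lemmas~\ref{lem:merge} and~\ref{lem:phi} hold simultaneously for all $F$ with $|F|\le\delta|E|$.

Consider such an $F$. The vertices of a trace of $i$ are joined to their hub by walks in $G[B_i]-F$. Hence each nonempty $D_i$ lies in one component $C_i$ of $G[B_i]-F$. If $D_i$ is empty, let $C_i$ be empty. Since $D_i\subseteq X$, the set $C_i$ contains no isolated vertex of $G-F$. Moreover, $C_i\cap C_j=\emptyset$ for only an $o(1)$ fraction of the edges of $H$, which is less than $\gamma$ for large $k$.

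So the sets $B_i$ survive every such $F$. Now apply~\eqref{eq:load} and Lemma~\ref{lem:trim}.
\end{proof}

Lemmas~\ref{lem:equiv}, \ref{lem:reduction} and~\ref{lem:embed} give the main result of this section.

\begin{theorem}\label{thm:hard}
Assume ETH. Let $d\ge3$ and $0<\alpha\le1$. Let $\cC$ be a recursively enumerable class that contains, for every $K$, an $(\alpha,K)$-expanding graph of maximum degree at most $d$. Then neither \PTVC\ nor \CSP\ has a polynomial-time $\bigl(1-\alpha^2/(800d^2)\bigr)$-approximation on $\cC$. This holds even for instances in which all edges can be guarded or satisfied.
\end{theorem}

By Lemma~\ref{lem:peel}, the theorem applies to every recursively enumerable, subgraph-closed class of bounded degree that is not hyperfinite. It also applies directly to some familiar families.

\begin{corollary}
Assume ETH. Neither problem has a PTAS on a recursively enumerable class of cubic graphs of unbounded girth. The same holds for an infinite recursively enumerable family of bounded-degree expanders.
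\end{corollary}

\begin{proof}
In a cubic graph of girth greater than $K$, any set $X$ of at most $K$ vertices induces a forest. It is therefore left by at least $|X|$ edges. An $n$-vertex expander is $(\alpha,\lfloor n/2\rfloor)$-expanding for a fixed $\alpha$.
\end{proof}

\subsection{Algorithmic Results}\label{sec:alg}

The algorithms cut the underlying graph into small pieces and solve each piece exactly. For \dTVC\ we need edge weights, since some edges are much more expensive to guard than others. The following lemma is essentially known~\cite{Elek,RWZ}, and we include a short proof.

\begin{lemma}\label{lem:weighted}
Let $\cC$ be hyperfinite and subgraph-closed, with maximum degree at most $d$. For every $0<\varepsilon<1$ there are a constant $K$ and a polynomial-time algorithm for the following task. Given $G\in\cC$ with positive edge weights $w$, delete edges of total weight at most $4\varepsilon\,w(E)$ so that all components have at most $K$ vertices.
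\end{lemma}

\begin{proof}
Let $r=\lceil2d/\varepsilon\rceil$ and $m=\lceil1/\varepsilon\rceil$. First delete every edge that is adjacent to an edge at least $r$ times heavier. Each edge has fewer than $2d$ neighbours, so this costs at most $\varepsilon\,w(E)$.

The \emph{level} of $e$ is $\lfloor\log_r w(e)\rfloor$. The levels of adjacent remaining edges differ by at most one. Delete the lightest residue class of levels modulo $m$, at cost at most $\varepsilon\,w(E)$. Within each remaining component, the weights now differ by a factor of at most $r^m$.

Finally, apply the procedure from Lemma~\ref{lem:peel} with $\alpha=\varepsilon r^{-m}$ to each component that has an edge, finding the sets $X$ by exhaustive search. A component with $p\ge1$ edges has at most $2p$ vertices. It thus loses at most $2\varepsilon r^{-m}p$ edges, which carry at most a $2\varepsilon$ fraction of its weight.
\end{proof}

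\begin{theorem}\label{thm:alg}
On every hyperfinite subgraph-closed class of bounded degree, \dTVC, \PTVC\ and \CSP\ have a PTAS.
\end{theorem}

\begin{proof}
For \CSP, discard the edges whose relation is empty. The edges of a matching can be satisfied independently, so $\mathrm{OPT}\ge|E|/(2d)$. Apply Lemma~\ref{lem:weighted} with unit weights and solve each component by brute force. The loss is at most $8d\varepsilon\cdot\mathrm{OPT}$. Lemma~\ref{lem:equiv} then covers \PTVC.

For \dTVC\ we use the dynamic program of Hamm et al.~\cite{HKMS}, which solves an instance with $p$ edges exactly in time $T\Delta^{O(p)}$. Discard the edges that are never active, and let $w(e)$ be the optimum for the edge $e$ alone. One vertex appearance serves at most $d$ edges, so $w(E)\le d\cdot\mathrm{OPT}$. Apply Lemma~\ref{lem:weighted}, and solve each component and each deleted edge separately. The components are vertex-disjoint, so their optima sum to at most $\mathrm{OPT}$. The total is at most $(1+4d\varepsilon)\,\mathrm{OPT}$.
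\end{proof}

Theorems~\ref{thm:hard} and~\ref{thm:alg}, together with Lemma~\ref{lem:peel}, prove Theorem~\ref{thm:main}.

\section{Classes of Unbounded Expansion}\label{sec:dense}

We now drop the bound on the degree. An \emph{$\ell$-subdivision} of a graph replaces its edges by internally disjoint paths of length at most $\ell$. A subgraph-closed class has \emph{unbounded expansion} if, for some fixed $\ell$, it contains $\ell$-subdivisions of graphs of arbitrarily large average degree. This is one of the standard equivalent definitions~\cite{NO}. The case $\ell=1$ covers all classes of unbounded average degree.

Vertices of high degree could lie in almost all sets $B_i$. We avoid this by letting each variable use only a random sample $Z_i$ of them.

\begin{theorem}\label{thm:dense}
Assume ETH. Neither \PTVC\ nor \CSP\ has a PTAS on a recursively enumerable, subgraph-closed class of unbounded expansion.
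\end{theorem}

\begin{proof}
Fix $\ell$ as above. We keep the notation $H,k,q$, and now set $Q=q^5$.

\paragraph{Construction.}
The class contains an $\ell$-subdivision of a graph of average degree at least $4Q$. That graph has a bipartite subgraph of minimum degree at least $Q$. Call the vertices on its larger side \emph{hubs} and the others \emph{points}. Let $a\ge Q$ be the number of hubs. Keep exactly $Q$ edges at each hub, and let $G$ be the corresponding subdivision. We call its $Qa$ paths \emph{legs}. Then $G$ is in the class and $|E(G)|\le\ell Qa$.

Let $s=\lceil a/q^2\rceil$ and $t_0=\lceil a/q^3\rceil$. Independently for each variable $i$, put each point into $Z_i$ with probability $q^{-2}$, and draw $s$ independent uniform hubs. The set $B_i$ consists of these hubs and of all vertices on their legs to $Z_i$. Thus $\Pr[v\in B_i]\le2/q^2$ for every vertex $v$.

\paragraph{Good hubs.}
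Call a hub \emph{good} if every set $A$ of at least $Q/8$ of its points satisfies the following: $A\cap Z_i\cap Z_j=\emptyset$ for at most a $1/q$ fraction of the edges $ij$ of $H$.

For a fixed $A$, this fraction has mean at most $e^{-q/8}$. Changing one $Z_i$ changes it by at most $2h/k$. By McDiarmid's inequality, a given hub fails to be good with probability at most
\[
2^Q\exp\bigl(-k/(8h^2q^2)\bigr)=o(1).
\]
So, with probability $1-o(1)$, all but $o(a)$ hubs are good. This event does not involve $F$. We condition on sets $Z_i$ for which it holds.

\paragraph{The core.}
Fix $F$ with $|F|\le|E(G)|/(2\ell)\le Qa/2$. At least $Qa/2$ legs avoid $F$. Keep only these, and repeatedly discard a hub or point with fewer than $Q/8$ remaining legs. There are at most $2a$ hubs and points, so at most $Qa/4$ legs are lost. The remaining \emph{core} therefore has at least $a/4$ hubs.

For a core hub $x$, let $S(x)$ be the set of points joined to it by core legs. Then $|S(x)|\ge Q/8$. The trace of a hub $x$ drawn for $i$ is $S(x)\cap Z_i$ if $x$ is in the core, and is empty otherwise. Lemma~\ref{lem:merge} applies with $\rho\ge1/4$, where $\mu$ is the law of $S(x)$ for a uniform core hub $x$. Condition~\eqref{eq:early} holds, and the lemma fails with probability at most $\exp(-ka/(128q^4))$.

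\paragraph{Bounding $\Phi$.}
Partition the core legs at each point into groups whose sizes lie between $Q/8$ and $Q$. A group is \emph{missed} by $i$ if none of the first $t_0$ hubs of $i$ is an end of one of its legs. This has probability at most $(1-Q/(8a))^{t_0}\le e^{-q^2/8}$.

Let $U_i$ be the number of legs in groups missed by $i$. Then $\mathbb EU_i\le Qae^{-q^2/8}$, and replacing one hub changes $U_i$ by at most $Q^2$. By McDiarmid's inequality, $\sum_iU_i\le ka/q$ except with probability $\exp(-ka/(2q^{22}))$.

If a core hub $x$ has no leg in a group missed by $i$, then $S(x)\cap Z_i\subseteq Y_i$. Hence
\[
f_{ij}\le\Pr_{S\sim\mu}[S\cap Z_i\cap Z_j=\emptyset]+\frac{4(U_i+U_j)}a .
\]
Average this over the edges of $H$. The first term contributes at most $1/q+o(1)$, because almost all core hubs are good. The second contributes at most $8h/q$. So $\Phi=o(1)$.

\paragraph{Conclusion of the proof.}
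There are at most $2^{\ell q^5a}$ sets $F$, and $k\ge q^{61}$. Hence both failure probabilities allow a union bound over all $F$. Each cluster of $i$ lies in one component of $G[B_i]-F$, and that component contains a leg. So, with probability $1-o(1)$, the sets $B_i$ survive every $F$ with $|F|\le|E(G)|/(2\ell)$.

Lemma~\ref{lem:trim} gives a $1/(4\ell)$-robust embedding. Lemmas~\ref{lem:reduction} and~\ref{lem:equiv} complete the proof.
\end{proof}

\section{Conclusion}

Under ETH, hyperfiniteness is the exact boundary for approximation schemes for \PTVC\ and \CSP\ on recursively enumerable, subgraph-closed classes of bounded degree. The PTAS for temporal paths and cycles is thus an instance of a general decomposition method. For these two problems, no class beyond the reach of that method has a PTAS. Without a degree bound, a PTAS still requires bounded expansion.

Two questions remain. The first is the conjecture of~\cite{RWZ} for classes of bounded expansion and unbounded degree. The second is the exact boundary for \dTVC\ itself. Hyperfiniteness suffices by Theorem~\ref{thm:alg}. Our reduction, however, stores a long label in the phase of each vertex, and we do not know how to do this when vertices may be switched on at arbitrary times.

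\end{document}
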